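\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tA}{\tilde A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

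\title{Perverse sheaves of finite monodromy determine links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Eshmatov and Yeung attached a DG category to a link $L$ in $\R^3$, showed that it is a link invariant, and identified the finite-dimensional modules over its $0$-th homology $\tA_L$ with the perverse sheaves singular along $L$. We prove a converse that uses only modules of finite rank. The $\tA_L$-modules that are finitely generated over $\Z$ and have finite monodromy form an abelian category. With no additional structure, this category determines the unoriented link up to reflection of its split summands, and this ambiguity is unavoidable. Together with the vanishing cycle functors, it determines the oriented link. Over $\C$, by contrast, the corresponding category is the same for all nontrivial torus knots. The proof combines the integral representation theory of finite groups with the recent profinite rigidity theorem for hyperbolic $3$-manifolds.
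\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot contact homology was defined by Ng as the homology of a DG algebra built from a braid (see \cite{Ng}), and was identified in \cite{EENS} with the Legendrian contact homology of the unit conormal bundle. Berest, Eshmatov and Yeung \cite{BEY} placed this algebra inside a DG category $\tilde{\mathscr A}_L$, obtained by closing up a braid that acts on perverse sheaves on a disk. Their main theorem says that the quasi-equivalence class of $\tilde{\mathscr A}_L$ depends only on the link $L$. They also show that, over a field, the finite-dimensional modules over $\tA_L=H_0(\tilde{\mathscr A}_L)$ are the perverse sheaves on $\R^3$ singular along $L$. Thus the link determines the DG category, and the DG category determines the sheaves. Our aim is to go all the way back, from sheaves of finite rank to the link.

To see the difficulty, recall how invariants of this kind are shown to be complete. By Waldhausen's theorem, a knot is determined by its group $\pi$ together with a meridian and a longitude. Shende \cite{Sh}, using sheaves, and Ekholm, Ng and Shende \cite{ENS}, using an enhanced contact homology and the results of \cite{CELN}, first recover the group ring $\Z\pi$. They then find $\pm\pi$ as its group of units. The same method applies to $\tA_L$, which has $\Z\pi$ among its endomorphism rings. But the method needs the regular representation of $\pi$, a module of infinite rank, and it needs to know which module that is. An abstract category of sheaves of finite rank supplies neither.

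We consider the category $\cP_L$ of those $\tA_L$-modules that are finitely generated over $\Z$ and have finite monodromy. It is determined by the quasi-equivalence class of $\tilde{\mathscr A}_L$ over $\Z$. Its objects killed by a prime $p$ are exactly the perverse sheaves with coefficients in $\F_p$. Our main result (Theorem~\ref{main}) is that \emph{$\cP_L$ and $\cP_{L'}$ are equivalent as abstract categories if and only if the unoriented links $L$ and $L'$ agree up to reflection of split summands}. In particular, $\cP_K$ determines an unoriented knot $K$ up to mirror image. No tensor product, duality or fibre functor is given, and there is no hypothesis on the links. If one also remembers the vanishing cycle functors, the category determines the oriented link (Theorem~\ref{oriented}). Integral coefficients matter here: over $\C$, the categories of all nontrivial torus knots are equivalent (Proposition~\ref{sharp}).

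The proof has three steps. First, we recognize the sheaves supported on $L$ by a failure of projective covers. Dividing by them leaves the category of integral representations of $\pi$ with finite image.

Second, we recover the profinite completion $\hpi$, with its peripheral and meridional subgroups. A theorem of Swan shows that the category determines the group rings of the finite quotients of $\pi$ up to Morita equivalence. This does not suffice by itself, since non-isomorphic finite groups can have isomorphic integral group rings \cite{He1}. However, unless the exterior is Seifert fibred, the boundary tori of finite covers of a non-split link exterior give a cofinal family of wreath product quotients. To these the $F^*$-theorem of Roggenkamp and Scott applies.

Third, we pass from $\hpi$ to the link. The deep inputs here are the profinite invariance of the JSJ decomposition \cite{WZ, Wi, Xu1} and the profinite rigidity of hyperbolic $3$-manifolds, proved this year by Xu \cite{Xu2} (see also Hou \cite{Hou}). Biswas and Singh \cite{BS} have used these tools to recognize oriented knots from finite quotients with a marked element. Our third step follows the same plan of gluing homeomorphisms of JSJ pieces. It has to treat links, and meridians that are known only up to exponents in $\hZ^\times$.

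We do not know whether the category of all perverse sheaves over a single field determines the link; see Section~\ref{sec:further}.

Section~\ref{sec:cat} recalls the link category and states the theorems. Section~\ref{sec:groups} concerns representations of an arbitrary finitely generated group. The three steps occupy Sections~\ref{sec:support}, \ref{sec:profinite} and~\ref{sec:link}. Section~\ref{sec:further} treats complex coefficients and lists some questions.

\section{The link category}\label{sec:cat}

Links are tame, nonempty and oriented, with numbered components. For $L=L_1\cup\dots\cup L_r$, let $X$ be the exterior of $L$ in $S^3$ and let $\pi=\pi_1X$. Choose a commuting meridian $m_i$ and preferred longitude $l_i$ for each component, and put
\[
P_{i,n}=\langle m_i,l_i^n\rangle\quad(n\ge0),\qquad P_i=P_{i,1}.
\]
The \emph{split summands} of $L$ are its maximal non-split sublinks; a knot counts as non-split. Primed symbols refer to a second link $L'$. A hat denotes profinite completion, and a bar denotes closure in it. We recall that $\pi$ is residually finite, and that it is virtually abelian only for the unknot and the Hopf link (see \cite{AFW}).

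Let $k$ be a commutative ring. By \cite[Section~7]{BEY}, the link $k$-category $\tA_L$ has the following presentation, which may be taken as its definition. The objects are $0,1,\dots,r$. The morphisms are generated by $k\pi$ at the object $0$, by $k[\lambda_i^{\pm1},\mu_i^{\pm1}]$ at the object $i\geq 1$, and by arrows $a_i\colon i\to0$ and $a_i^*\colon0\to i$. The relations are
\begin{equation}\label{rel}
a_ia_i^*=m_i-1,\quad a_i^*a_i=\mu_i-1,\quad a_i\lambda_i=l_ia_i,\quad \lambda_ia_i^*=a_i^*l_i .
\end{equation}
They imply $a_i\mu_i=m_ia_i$ and $\mu_ia_i^*=a_i^*m_i$.

A left module $M$ thus consists of a $k\pi$-module $V=V(M)$, of $k[\lambda_i^{\pm1},\mu_i^{\pm1}]$-modules $W_i=W_i(M)$, and of maps $a_i\colon W_i\to V$ and $a_i^*\colon V\to W_i$ satisfying \eqref{rel}. For a finite-dimensional module over a field, $V$ and $W_i$ are the nearby and vanishing cycles of the corresponding perverse sheaf. We keep this language over $\Z$, but all our arguments concern modules.

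\begin{defn}
A module has \emph{finite monodromy} if $\pi$ acts on $V$, and each group $\langle\lambda_i,\mu_i\rangle$ acts on $W_i$, through a finite group. Let $\cP_L(k)$ be the category of modules that are finitely generated over $k$ and have finite monodromy. Put $\cP_L=\cP_L(\Z)$.
\end{defn}

The category $\cP_L$ is abelian. Our two main results are the following.

\begin{thm}\label{main}
For links $L$ and $L'$, the following are equivalent.
\begin{enumerate}
\item[(a)] After forgetting orientations and numberings, $L'$ is isotopic to a link obtained from $L$ by reflecting some of its split summands.
\item[(b)] The $\Z$-categories $\tA_L$ and $\tA_{L'}$ are equivalent.
\item[(c)] The categories $\cP_L$ and $\cP_{L'}$ are equivalent.
\end{enumerate}
\end{thm}

\begin{thm}\label{oriented}
Two $r$-component links $L$ and $L'$ are isotopic, with their orientations and numberings, if and only if there is an equivalence $F\colon\cP_L\to\cP_{L'}$ with natural isomorphisms $W_i(FM)\cong W_i(M)$ of $\Z[\lambda_i^{\pm1},\mu_i^{\pm1}]$-modules for $1\le i\le r$.
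\end{thm}

The substance lies in (c)$\Rightarrow$(a) and in the ``if'' part of Theorem~\ref{oriented}. We first dispose of the other implications.

For a $k\pi$-module $V$, define modules $j_!V$ and $j_*V$ with nearby cycles $V$ as follows. In both, $W_i=V$, with $\lambda_i=l_i$ and $\mu_i=m_i$. The arrows are
\[
(a_i,a_i^*)=(m_i-1,\,1)\ \text{ in } j_!V,\qquad (a_i,a_i^*)=(1,\,m_i-1)\ \text{ in } j_*V .
\]
The relations give
\[
\Hom(j_!V,M)=\Hom_\pi(V,V(M)),\qquad \Hom(M,j_*V)=\Hom_\pi(V(M),V).
\]

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)}]
Conjugating $(m_i,l_i)$ by $g$ amounts to replacing $(a_i,a_i^*)$ by $(ga_i,a_i^*g^{-1})$. This gives isotopy invariance, and the ``only if'' part of Theorem~\ref{oriented}. Inverting $l_i$ amounts to inverting $\lambda_i$. Inverting $m_i$ amounts to replacing $(\mu_i,a_i^*)$ by $(\mu_i^{-1},-\mu_i^{-1}a_i^*)$. Since $\pi$ is the free product of the groups of the split summands, (a) implies (b).

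For (b)$\Rightarrow$(c), we show that
\[
\Aut(0)=\pm\pi,\qquad \Aut(i)=\pm\langle\lambda_i,\mu_i\rangle .
\]
Finite monodromy then means that all automorphism groups of objects act through finite groups, and equivalences preserve this condition.

The ring $\End(0)$ is spanned by $\pi$, and its action on $j_*\Z\pi$ shows that it is $\Z\pi$. Link groups are locally indicable \cite{HS}, so its units are $\pm\pi$ \cite{Hi}.

Every element of $\End(i)$ has the form $u=f(\lambda_i)+a_i^*xa_i$ with $x\in\Z\pi$. Suppose $u$ is a unit. Its action on the module $\Z[\lambda_i^{\pm1}]$ concentrated at $i$ shows that $f=\pm\lambda_i^n$, so we may assume $f=1$. Its action on $j_*\Z\pi$ then shows that $1+(m_i-1)x\in\pm\pi$. Projecting to $\Z[\langle m_i\rangle\backslash\pi]$, we see that this element is a power $m_i^c$. As $m_i-1$ is not a zero divisor, $x=(m_i^c-1)/(m_i-1)$, and $u=\mu_i^c$.
\end{proof}

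\section{Integral representations with finite image}\label{sec:groups}

For a finitely generated group $\Gamma$, let $\cR(\Gamma)$ be the category of finitely generated abelian groups on which $\Gamma$ acts through a finite quotient. Ranks and traces are taken after tensoring with $\Q$. We write $\Z$ for the trivial module and $\Z_p$ for the $p$-adic integers.

\begin{prop}\label{morita}
Every equivalence $\Phi\colon\cR(\Gamma)\to\cR(\Gamma')$ preserves ranks. If $\Phi\Z\cong\Z$, there is an isomorphism $N\mapsto N'$ between the lattices of normal subgroups of finite index such that, for $G=\Gamma/N$ and $G'=\Gamma'/N'$, the following hold.
\begin{enumerate}
\item $\Phi$ identifies the finitely generated $\Z G$-modules with the finitely generated $\Z G'$-modules, and the right $\Z G$-module $B=\Phi(\Z G)$ has endomorphism ring $\Z G'$.
\item For every prime $p$ there are a ring isomorphism $\alpha\colon\Z_pG'\to\Z_pG$ and isomorphisms $\Z_p\otimes\Phi V\cong\alpha^*(\Z_p\otimes V)$, natural in the $\Z G$-module $V$. In particular, $|G|=|G'|$.
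\item $b_1(N)=b_1(N')$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a finite quotient $G$ of $\Gamma$. Right multiplications make $B=\Phi(\Z G)$ a right $\Z G$-module. Since $\Phi$ is exact, $\Phi V\cong B\otimes_{\Z G}V$ for finitely generated $\Z G$-modules $V$, and $B$ is flat, hence projective. By Swan's theorem \cite{Sw}, $\Z_p\otimes B$ is free over $\Z_pG$ for every $p$. Its rank is $d=\rk\Phi\Z$, which does not depend on $G$. So $\Phi$ multiplies all ranks by $d$. The inverse equivalence also multiplies ranks by an integer, and therefore $d=1$.

Suppose now that $\Phi\Z\cong\Z$. Let $E=\End_{\Z G}(B)$, and let $G'\subset E^\times$ be the image of $\Gamma'$, a finite group. We use the classical trace argument for torsion units in group rings. A generator of $\Z_p\otimes B$ identifies $\Z_p\otimes E$ with $\Z_pG$ acting on itself. Hence
\[
\tau(x)=\tr(x\mid B)/|G|
\]
is an integer for all $x\in E$. As $B$ is free abelian of rank $|G|$, an element $g\in G'$ is either $\pm1$ or has $\tau(g)=0$. The invariants $\Hom(\Z,B)\cong\Hom(\Z,\Z G)$ have rank one. So $-1\notin G'$, and averaging the character of $B$ gives $|G'|=|G|$.

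The Gram matrix of $G'$ for the form $\tau(xy)$ is a permutation matrix. Thus $G'$ is a basis of a unimodular sublattice of full rank in the integral lattice $E$, and $E=\Z G'$. Since $B$ is a projective generator, Morita theory gives (1), and (2) follows. A finite quotient is determined by its category of modules, so $G\mapsto G'$ is an isomorphism of lattices, with inverse supplied by $\Phi^{-1}$.

Finally, $H^1(N;\F_p)=\Ext^1_{\F_p\Gamma}(\F_pG,\F_p)$ can be computed among the objects of $\cR(\Gamma)$ killed by $p$, and $\Phi(\F_pG)\cong\F_pG'$ by (2). Taking $p$ large gives (3).
\end{proof}

To pass from group rings to groups we use the following theorem of Roggenkamp and Scott \cite{Sc}. We quote it from the introduction of \cite{He2}; see that paper and \cite{HK} for the proof.

\begin{thm}[$F^*$-theorem]
Let $G$ be a finite group with a normal $p$-subgroup $H$ that contains its centralizer. Let $\beta$ be an automorphism of $\Z_pG$ that stabilizes the augmentation ideal and the kernel of $\Z_pG\to\Z_p[G/H]$. Then $\beta(G)$ is conjugate to $G$ by a unit of $\Z_pG$.
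\end{thm}

Call a finite group \emph{constrained} if, for some prime $p$, it has a normal Sylow $p$-subgroup and no nontrivial normal subgroup of order prime to $p$. By the Schur--Zassenhaus theorem, the Sylow subgroup then contains its centralizer.

\begin{thm}\label{group}
Suppose that every homomorphism from $\Gamma$ to a finite group factors through a constrained quotient. Let $\Phi\colon\cR(\Gamma)\to\cR(\Gamma')$ be an equivalence with $\Phi\Z\cong\Z$. Then there is an isomorphism $\phi\colon\hG\to\hG'$ such that
\begin{equation}\label{trace}
\tr(g\,e\mid V)=\tr\bigl(\phi(g)\,\Phi(e)\mid\Phi V\bigr)
\end{equation}
for all $g\in\hG$, all $V\in\cR(\Gamma)$ and all $e\in\End_\Gamma(V)$.
\end{thm}

\begin{proof}
Let $G$ be a constrained quotient, with normal Sylow $p$-subgroup $H$. By Proposition~\ref{morita}, the normal subgroups of $G$ and $G'$ correspond and have the same orders. So $G'$ is constrained, with normal Sylow $p$-subgroup $H'$. The isomorphism $\alpha$ matches the annihilators of corresponding modules. It therefore matches the augmentation ideals, and also the kernels of the maps to $\Z_p[G'/H']$ and $\Z_p[G/H]$.

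We use a form of Kimmerle's product trick. The automorphism
\[
\beta(x\otimes y)=\alpha(y)\otimes\alpha^{-1}(x)
\]
of $\Z_p[G\times G']$ satisfies the hypotheses of the $F^*$-theorem for $H\times H'$. It is thus an automorphism $\theta$ of $G\times G'$ followed by an inner automorphism of the ring. Since $\beta$ exchanges the kernels of the projections to $\Z_pG$ and $\Z_pG'$, the automorphism $\theta$ exchanges the two factors. Projecting to $\Z_pG$, we find a unit $u$ with $\alpha(g')=u\theta(g')u^{-1}$ for $g'\in G'$. Hence $(\theta|_{G'})^{-1}\colon G\to G'$ satisfies \eqref{trace} for all $\Z G$-modules.

An isomorphism $G\to G'$ with this property induces one for every quotient of $G$, because a character determines its kernel. The sets of such isomorphisms therefore form an inverse system of finite nonempty sets, indexed by all finite quotients of $\Gamma$. Take $\phi$ in the limit.
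\end{proof}

\section{Sheaves supported on the link}\label{sec:support}

Let $\cS\subset\cP_L$ consist of the modules with $V=0$. On such a module every $\mu_i$ is $1$, so
\[
\cS=\cS_1\times\dots\times\cS_r,\qquad \cS_i=\cR(\langle\lambda_i\rangle).
\]
Put $E_{i,n}=\Z[\lambda_i]/(\lambda_i^n-1)\in\cS_i$ for $n\ge1$. These objects are indecomposable, map onto $E_{i,1}$, and generate $\cS_i$. Hence the $\cS_i$ are the blocks of $\cS$. We want to describe $\cS$ in categorical terms.

Tensoring the morphism groups of $\cP_L$ with $\Q$ gives $\cP_L(\Q)$. Indeed, every object of $\cP_L(\Q)$ contains a lattice, since the integral link category acts on it through the span of the finitely many operators $g$, $ga_i$, $a_i^*g$, $a_i^*ga_j$ and $\lambda_i^n$. Call a simple object of $\cP_L(\Q)$ \emph{uncovered} if it is not a quotient of a projective object of $\cP_L(\Q)$.

\begin{lem}\label{uncovered}
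An uncovered object has $V=0$. If $\pi$ is not abelian, every $\Q\otimes E_{i,1}$ is uncovered. If $\pi$ is abelian, there are no uncovered objects.
\end{lem}

\begin{proof}
By Maschke's theorem, $j_!V$ is projective in $\cP_L(\Q)$. A simple object with $V\ne0$ is a quotient of $j_!V$, which proves the first claim.

Suppose $\pi$ is not abelian. Then it is not virtually abelian, so $\bar P_i$ has infinite index in $\hpi$. An irreducible representation $\rho$ occurs in a transitive permutation representation at most $\dim\rho$ times. Hence infinitely many irreducible rational representations $\rho$ with finite image have nonzero $P_i$-coinvariants. For each of them, $j_*\rho$ maps onto $\Q\otimes E_{i,1}$. A surjection from a projective object $M$ to $\Q\otimes E_{i,1}$ would lift to nonzero maps $M\to j_*\rho$. All these $\rho$ would then be quotients of $V(M)$, which is impossible.

If $\pi$ is abelian, then $\pi=P_i$ for each $i$. Let $M$ be the universal rational module generated by a vector $w\in W_i$ fixed by $\mu_i$ and $\lambda_i^n$, where $n\geq 1$. The space $W_i$ is spanned by the vectors $\lambda_i^cw$, and we have $V=a_iW_i$ and $W_j=a_j^*V$ for $j\ne i$. So $M$ lies in $\cP_L(\Q)$. It represents an exact functor there and is projective. Every simple object with $V=0$ is a quotient of such an $M$.
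\end{proof}

Call a Serre subcategory of $\cP_L$ \emph{saturated} if it contains a torsion-free object $M$ whenever it contains $M/pM$ for some prime $p$.

\begin{lem}\label{saturated}
$\cS$ is the smallest saturated Serre subcategory containing all $E_{i,1}$.
\end{lem}

\begin{proof}
Clearly $\cS$ is saturated. The reduction of $E_{i,np}$ modulo $p$ is an iterated extension of copies of $E_{i,n}/pE_{i,n}$. By induction, a saturated Serre subcategory containing $E_{i,1}$ contains every $E_{i,n}$, and so contains $\cS_i$.
\end{proof}

\begin{defn}
Let $L$ and $L'$ have $r$ components. An equivalence $\Phi\colon\cR(\pi)\to\cR(\pi')$ is \emph{peripheral} if $\Phi\Z\cong\Z$ and
\begin{equation}\label{ranks}
\rk V^{P_{i,n}}=\rk\,(\Phi V)^{P'_{i,n}}\qquad\text{for all } V,\ i \text{ and } n\ge0 .
\end{equation}
It is \emph{marked} if, in addition, for each $i$ there is a natural isomorphism of abelian groups $V\cong\Phi V$ that intertwines $m_i,l_i$ with $m'_i,l'_i$.
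\end{defn}

\begin{prop}\label{periph}
Let $F\colon\cP_L\to\cP_{L'}$ be an equivalence. Then $L$ and $L'$ are both unknots, or both Hopf links, or admit a peripheral equivalence after renumbering. If $F$ is as in Theorem~\ref{oriented}, they admit a marked peripheral equivalence for the given numberings.
\end{prop}

\begin{proof}
By Lemma~\ref{uncovered}, $\pi$ is abelian if and only if $\pi'$ is. We first separate the two abelian cases.

For the unknot, $\cP_L(\Q)$ has at most two simple objects that are not projective. Indeed, $j_!\rho$ is simple for every nontrivial irreducible $\rho$. Also, $a_1$ kills the nontrivial $\lambda_1$-isotypic parts of $W_1$, since $l_1=1$; so a simple object with $V=0$ and $\lambda_1\neq 1$ is projective. For the Hopf link there are infinitely many non-projective simple objects. Every simple object concentrated at $1$ is a quotient of some $j_*\rho$, and the surjection cannot split.

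Suppose the groups are not abelian. By Lemmas~\ref{uncovered} and~\ref{saturated}, $\cS$ is the smallest saturated Serre subcategory containing every torsion-free $M$ such that $\Q\otimes M$ is uncovered. Hence $F(\cS)=\cS'$.

In the setting of Theorem~\ref{oriented}, the same equality holds for all links. In a simple object of $\cP_L(\Q)$ with $V\ne0$, each $a_i$ is injective and each $a_i^*$ is surjective. So $W_i\cong(m_i-1)V$ has no $\mu_i$-invariants. We may therefore replace ``uncovered'' by ``simple, with $W_i^{\mu_i}\ne0$ for some $i$''.

Now $F$ permutes the blocks of $\cS$. After renumbering, it restricts to equivalences $F_i\colon\cS_i\to\cS'_i$; no renumbering is needed if $F$ respects the $W_i$. The exact functor $M\mapsto V(M)$ has kernel $\cS$ and a fully faithful right adjoint, so $\cP_L/\cS\simeq\cR(\pi)$. Thus $F$ induces an equivalence $\Phi\colon\cR(\pi)\to\cR(\pi')$, and $Fj_!\cong j_!\Phi$ by adjunction. The largest subobject of $j_!V$ in $\cS_i$ is $V^{m_i}$, whence
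\[
F_i(V^{m_i})\cong(\Phi V)^{m'_i}.
\]

By Proposition~\ref{morita}, $\Phi$ and $F_i$ preserve ranks. This gives \eqref{ranks} for $n=0$. In particular, all meridians act trivially on the torsion-free rank one module $\Phi\Z$. Hence $\Phi\Z\cong\Z$, and then $F_iE_{i,1}\cong E'_{i,1}$. An infinite cyclic group has only one quotient of order $n$. By Proposition~\ref{morita} again, $F_i$ preserves the subcategory on which $\lambda_i^n=1$, and so commutes with taking $\lambda_i^n$-invariants. This proves \eqref{ranks} for all $n$.

In the setting of Theorem~\ref{oriented}, the marking is
\[
V=W_i(j_!V)\cong W_i(j_!\Phi V)=\Phi V.\qedhere
\]
\end{proof}

Let $\Phi$ be peripheral, and let $G$ and $G'$ be corresponding finite quotients. The character of $\Phi(\Z G)$ is the regular character of $G'$, so \eqref{ranks} gives
\begin{equation}\label{orders}
|\text{image of }P_{i,n}\text{ in }G|=|\text{image of }P'_{i,n}\text{ in }G'| .
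\end{equation}

\begin{prop}\label{split}
A peripheral equivalence restricts to a peripheral equivalence for every pair of corresponding sublinks, and a marking restricts to a marking. The split summands of $L$ correspond to those of $L'$.
\end{prop}

\begin{proof}
The group of a sublink is obtained by killing the other meridians. By \eqref{orders}, $m_i$ is trivial in $G$ if and only if $m'_i$ is trivial in $G'$. This proves the first claim.

For the second, it now suffices to show that $L'$ cannot be split if $L$ is not. If $L'$ is split, then $\pi'$ has deficiency at least two, so $b_1(N')>[\pi':N']$ for every subgroup $N'$ of finite index. If $L$ is non-split, the first $L^2$-Betti number of $\pi$ vanishes, so $b_1(N)/[\pi:N]\to0$ along a residual chain of normal subgroups \cite[Theorems~4.1 and~13.3]{Lu}. These statements are incompatible with Proposition~\ref{morita}(3).
\end{proof}

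\section{The profinite link group}\label{sec:profinite}

Let $Y$ be a compact orientable irreducible $3$-manifold whose boundary is a nonempty union of incompressible tori. Suppose that $\Gamma=\pi_1Y$ is not virtually abelian. This applies to the exterior of any non-split link other than the unknot and the Hopf link, and to its JSJ pieces. We use the following known facts.

\begin{enumerate}
\item[(T1)] $\Gamma$ is good in the sense of Serre and has a residually torsion-free nilpotent subgroup of finite index. The closure $\bar P$ of a peripheral subgroup $P$ is $\widehat P\cong\hZ^2$. If a subgroup of finite index has nontrivial centre, then $Y$ is Seifert fibred. (See \cite{AFW}; the first two statements rest on the virtual specialness theorems.)
\item[(T2)] For all $g\in P$ outside one cyclic subgroup, the centralizer of $g$ in $\hG$ is $\bar P$.
\end{enumerate}

To obtain (T2), note that the centralizer of $g\ne1$ in $\Gamma$ is $P$ unless $g$ is a power of the fibre of an adjacent Seifert piece \cite[Section~2.5]{AFW}. All finite index subgroups of $\Gamma$ are conjugacy separable \cite{HWZ}, so the centralizer in $\hG$ is the closure of the centralizer in $\Gamma$ \cite{Mi}.

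\begin{lem}\label{tori}
Choose a peripheral subgroup $P_T$ for each boundary torus $T$ of $Y$. If $\bar P_S\subset x\bar P_Tx^{-1}$ with $x\in\hG$, then $S=T$ and $x\in\bar P_T$.
\end{lem}

\begin{proof}
Suppose not. In a sufficiently deep finite regular cover $Y_N$, the cosets $\bar P_S$ and $x\bar P_T$ define distinct boundary tori $\tilde S$ and $\tilde T$. Since $\bar P_S$ has infinite index, we may assume that $Y_N$ has at least three boundary components. Their sum is the only relation among their classes in $H_2(Y_N;\F_2)$, so $[\tilde S]$ and $[\tilde T]$ are linearly independent.

By (T1), $H_2(Y_N;\F_2)=H_2(\widehat N;\F_2)$, and $[\tilde T]$ spans the image of the second homology of $\widehat N\cap x\bar P_Tx^{-1}$. That subgroup contains $\widehat N\cap\bar P_S$. So $[\tilde S]$ is a multiple of $[\tilde T]$, a contradiction.
\end{proof}

Call $L$ a \emph{Seifert link} if $X$ is Seifert fibred. This includes the unknot and the Hopf link.

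\begin{lem}\label{wreath}
If $L$ is non-split and is not a Seifert link, every homomorphism from $\pi$ to a finite group factors through a constrained quotient.
\end{lem}

\begin{proof}
Let $Q=\pi/N$ be finite, let $\Sigma$ be the set of boundary tori of the cover $X_N$, and let $Q_\Sigma$ be the image of $Q$ in the permutations of $\Sigma$. Take a prime $p\nmid|Q|$. Since $\chi(X)=0$ and $\F_pQ$ is semisimple,
\[
H_1(X_N;\F_p)\cong\F_p\oplus H_2(X_N;\F_p)
\]
as $Q$-modules. The boundary tori span a copy of $\F_p[\Sigma]/\F_p$ in $H_2$, so $\F_p[\Sigma]$ is a quotient of $H_1(N;\F_p)$. By the Schur--Zassenhaus theorem, $\pi\to Q_\Sigma$ lifts to a surjection
\[
\pi\longrightarrow\F_p[\Sigma]\rtimes Q_\Sigma .
\]
The target is constrained. The kernels of the maps $\hpi\to Q_\Sigma$ form a filtered family with intersection
\[
Z=\bigcap_i\bigcap_{x\in\hpi}x\bar P_ix^{-1}.
\]
By compactness, it remains to show that $Z=1$.

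The group $Z$ commutes with all conjugates of the meridians, so it is central. Let $H\subset\pi$ be a residually torsion-free nilpotent subgroup of finite index, and put $A=H\cap P_1\cong\Z^2$. Suppose $Z\ne1$. As $\bar P_1$ is torsion-free, $Z$ contains a nontrivial element $z$ of $\bar A=\widehat A$.

Let $H_c$ be the largest torsion-free nilpotent quotient of $H$ of class at most $c$, and let $A_c$ be the kernel of $A\to H_c/Z(H_c)$. In a finitely generated nilpotent group, all subgroups are separable, and the centre of the completion is the closure of the centre. So $z$ dies in the completion of $H_c/Z(H_c)$, and $A_c\neq1$. Since $H_c/Z(H_c)$ is torsion-free, the $A_c$ form a decreasing sequence of nonzero direct summands of $\Z^2$. Their intersection is a nontrivial central subgroup of $H$, contrary to (T1).
\end{proof}

\begin{prop}\label{profinite}
Let $\Phi$ be a peripheral equivalence for non-split links $L$ and $L'$, where $L$ is not a Seifert link. Then there is an isomorphism $\phi\colon\hpi\to\hpi'$ such that, for each $i$, a conjugate of $\phi$ restricts to an isomorphism
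\[
\psi_i\colon\bar P_i\to\bar P'_i\qquad\text{with}\qquad \psi_i\bigl(\overline{\langle m_i\rangle}\bigr)=\overline{\langle m'_i\rangle}.
\]
If $\Phi$ is marked, then $\psi_i(m_i)=m'_i$ and $\psi_i(l_i)=l'_i$.
\end{prop}

\begin{proof}
Lemma~\ref{wreath} and Theorem~\ref{group} provide $\phi$. In particular, $\pi'$ is not virtually abelian, so Lemma~\ref{tori} applies to $X'$.

By \eqref{trace} and \eqref{ranks}, the images of $\phi(\bar P_{i,n})$ and $\bar P'_{i,n}$ in any finite quotient have invariants of equal dimension in every rational representation. Their permutation characters are therefore equal. By compactness, every element of $\phi(\bar P_{i,n})$ is conjugate in $\hpi'$ to an element of $\bar P'_{i,n}$.

For all large $n$, the centralizer of $g_n=m_il_i^n$ is $\bar P_i$, by (T2). Choose $x_n$ with $x_n\phi(g_n)x_n^{-1}\in\bar P'_{i,n}$. The abelian group $\bar P'_i$ centralizes this element, so
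\[
\bar P'_i\subset x_n\phi(\bar P_i)x_n^{-1}.
\]
Equality holds, since the two groups have images of the same order in each finite quotient. By Lemma~\ref{tori}, the resulting isomorphism $\psi_i\colon\bar P_i\to\bar P'_i$ does not depend on $n$. Then
\[
\psi_i(m_i)=\psi_i(g_n)\psi_i(l_i)^{-n}\in\bar P'_{i,n}
\]
for all large $n$. So $\psi_i(m_i)$ lies in $\overline{\langle m'_i\rangle}$. It generates this group topologically, because it belongs to a basis of $\hZ^2$.

Suppose $\Phi$ is marked. For $g=m_i^sl_i^t$, put $g'=(m'_i)^s(l'_i)^t$. The marking and \eqref{trace} give $\tr(\phi(g)e)=\tr(g'e)$ for every endomorphism $e$ of an object of $\cR(\pi')$. Taking right multiplications on $\Z G'$, we see that $\phi(g)$ and $g'$ are conjugate in each finite quotient $G'$. Hence $g'=x\psi_i(g)x^{-1}$ for some $x\in\hpi'$.

If $g$ is as in (T2), comparing centralizers gives $\bar P'_i\subset x\bar P'_ix^{-1}$. Then $x\in\bar P'_i$ by Lemma~\ref{tori}, and $\psi_i(g)=g'$. Such elements $g$ generate $P_i$.
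\end{proof}

\section{Reconstruction of the link}\label{sec:link}

By Propositions~\ref{periph} and~\ref{split}, the next result completes the proofs of Theorems~\ref{main} and~\ref{oriented}.

\begin{thm}\label{nonsplit}
If non-split links $L$ and $L'$ admit a peripheral equivalence, then a homeomorphism of $S^3$ takes $L_i$ to $L'_i$ for all $i$. If the equivalence is marked, the homeomorphism can be chosen to preserve the orientations of $S^3$ and of all components.
\end{thm}

We first recall the classification of Seifert links \cite{BM} (see also \cite{Bu}). Up to a homeomorphism of $S^3$, there are two types. In each, we write the regular fibre on the $i$-th boundary torus as $h=m_i^{s_i}l_i^{t_i}$.

\begin{enumerate}
\item[(A)] The link is a union of orbits of the circle action $\zeta(z,w)=(\zeta^{q_1}z,\zeta^{q_2}w)$, with $q_1,q_2\ge1$ coprime. Orient the components by the action. Then $(s_i,t_i)=(q_1q_2,1)$ for a regular orbit, and $(s_i,t_i)=(q_2,q_1)$ or $(q_1,q_2)$ for an axis. The number $s_i$ is the linking number with another regular orbit. Regular orbits can be permuted by isotopy, and we may arrange that complex conjugation inverts all $m_i$ and $l_i$.
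\item[(B)] The link is an unknot, say $L_1$, together with at least two of its meridians. With all $\lk(L_1,L_i)=1$, we have $(s_1,t_1)=(1,0)$ and $(s_i,t_i)=(0,1)$ for $i>1$. The exterior is the product of a circle and a planar surface.
\end{enumerate}

Except for the unknot and the Hopf link, $\pi/\langle h\rangle$ is a nontrivial free product of cyclic groups. Such a group and its completion have trivial centre. So $h$ generates the centre of $\pi$, and topologically that of $\hpi$.

\begin{proof}[Proof of Theorem~\ref{nonsplit} for two Seifert links]
Let $G=\Z/n$ be the quotient of $\pi$ given by linking number with $L_j$. By \eqref{orders}, $G'$ is the analogous quotient for $L'_j$. Comparing the images of $P_i$ and $P'_i$ for all $n$ gives
\[
|\lk(L_i,L_j)|=|\lk(L'_i,L'_j)|.
\]

Every component is a torus knot, possibly trivial. The $n$-fold cyclic cover of the exterior of $T(q_1,q_2)$ has first Betti number
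\[
1+(\gcd(n,q_1)-1)(\gcd(n,q_2)-1).
\]
These numbers determine the knot up to reflection. By Propositions~\ref{split} and~\ref{morita}(3), $L_i$ and $L'_i$ therefore have the same knot type up to reflection.

These data determine a numbered Seifert link up to a homeomorphism of $S^3$. Type (B) is recognized by a vanishing linking number, and its central component is the one that links all the others. In type (A), a knotted component determines $\{q_1,q_2\}$; the axes are then the unknotted components, and linking numbers tell them apart. Suppose instead that all components are unknotted and that the link is neither the unknot nor the Hopf link. We may take $q_2=1$, and there are at least two regular orbits. Then $q_1$ is the largest absolute linking number. If $q_1>1$, a component is the exceptional orbit exactly when all its linking numbers are $\pm1$.

Now let $\Phi$ be marked. For each $i$, the marking identifies $\Phi(\Z G)$ with $\Z G$ as a right module. By Proposition~\ref{morita}(1), it gives a ring isomorphism $\Z G\to\Z G'$ taking $m_i,l_i$ to $m'_i,l'_i$. For different $i$ these isomorphisms differ by inner automorphisms. Taking $G$ abelian shows that the signed linking numbers agree. This settles the Hopf link and type (B), and the unknot needs no argument.

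In the remaining cases, $(m'_1)^{s_1}(l'_1)^{t_1}$ is central in every $G'$, hence in $\pi'$. As $s_1t_1\ne0$, the homeomorphism found above preserves the orientation of $S^3$. All linking numbers are nonzero, so it preserves the orientations of all components or reverses them all. In the second case we compose it with complex conjugation.
\end{proof}

For the other links we need two further results. They concern manifolds $Y$ and $Y'$ as in Section~\ref{sec:profinite} and an isomorphism $\phi\colon\hG\to\hG'$.

\begin{enumerate}
\item[(T3)] (\cite{WZ, Wi}, in the form given in \cite{Xu1}.) The group $\hG$ is the profinite fundamental group of the JSJ graph of completed groups $\hG_v$, which embed in it. The map $\phi$ induces an isomorphism of JSJ graphs, $v\mapsto v'$ and $T\mapsto T'$, that preserves the hyperbolic or Seifert type of each piece. Conjugates of $\phi$ restrict to isomorphisms $\phi_v\colon\hG_v\to\hG'_{v'}$ of vertex groups and $\psi_T\colon\bar P_T\to\bar P_{T'}$ of edge groups. If $T$ is adjacent to $v$, then $\phi_v|_{\bar P_T}$ and $\psi_T$ differ by conjugation in $\hG'_{v'}$.
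\item[(T4)] (\cite[Theorem~16.8]{Xu2} with Mostow--Prasad rigidity; also \cite[Theorem~2.9]{Hou}.) If $Y$ and $Y'$ are hyperbolic, then $\phi$ is conjugate to the isomorphism induced by a homeomorphism $Y\to Y'$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{nonsplit} in the remaining case]
By symmetry, assume that $L$ is not a Seifert link. Take $\phi$ and $\psi_i$ from Proposition~\ref{profinite}, and apply (T3) to the decomposition $X=\bigcup X_v$. The JSJ graph is a tree, since every torus separates $S^3$.

\smallskip\noindent
\emph{Step 1: boundary tori.}
Suppose the $i$-th boundary torus lies in $X_v$, and its counterpart in $X'_w$. Choose the peripheral subgroups inside these vertex groups. Then $\phi_v(\bar P_i)=y\bar P'_iy^{-1}$ for some $y\in\hpi'$. So $\bar P'_i$ fixes the vertices $w$ and $y^{-1}v'$ of the profinite Bass--Serre tree.

If these vertices were distinct, $\bar P'_i$ would fix an edge at $w$ (see \cite[Section~7.1]{Ri}). This contradicts Lemma~\ref{tori} for $X'_w$. Hence $w=v'$ and $y\in\hG'_{v'}$. The last assertion of (T3) thus holds for boundary tori as well. Here $\psi_T=\psi_i$, by Lemma~\ref{tori} for $X'$.

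\smallskip\noindent
\emph{Step 2: integral boundary maps.}
Let $T$ be a JSJ torus or a boundary torus. It cuts $S^3$ into two homology solid tori. The kernels of the maps from $H_1(T;\Z)$ to the homology of the two sides are generated by the two elements of a basis, which is unique up to signs.

The first homology of a side is presented by the groups $H_1(X_v)$ of the pieces on that side, modulo the identifications along JSJ tori and the meridians of the components on that side. If the side is a tubular neighbourhood of $L_i$, its kernel is $\langle m_i\rangle$. After tensoring with $\hZ$, the maps $\phi_v$ and $\psi_T$ respect all these data. Therefore
\[
\psi_T\colon H_1(T;\hZ)\to H_1(T';\hZ)
\]
is diagonal in these bases, with entries in $\hZ^\times$.

Let $\sgn\colon\hZ^\times\to\{\pm1\}$ be reduction modulo $3$. Applying it to the diagonal entries gives an isomorphism
\[
\sgn\psi_T\colon H_1(T;\Z)\to H_1(T';\Z).
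\]
It does not depend on the signs of the basis vectors, since $\sgn(-1)=-1$.

\smallskip\noindent
\emph{Step 3: the pieces.}
We claim that some homeomorphism $X_v\to X'_{v'}$ takes every boundary torus $T$ to $T'$ and induces $\sgn\psi_T$.

If $X_v$ is hyperbolic, (T4) gives a homeomorphism that induces $\phi_v$ up to conjugation. By Lemma~\ref{tori}, it takes $T$ to $T'$ and induces $\psi_T$. Then $\psi_T$ has entries $\pm1$ and equals $\sgn\psi_T$.

Let $X_v$ be Seifert fibred. Replace each complementary region of $X_v$ in $S^3$ by a solid torus with the same homological kernel. This presents $X_v$ as the exterior of a link in $S^3$ (see \cite{Bu}), whose meridians and preferred longitudes are the bases of Step~2. In the rest of this step, $m_i$, $l_i$ and $r$ refer to that link, with the sign conventions of (A) or (B). We do the same for $X'_{v'}$.

On the $i$-th torus, write $\psi_T$ as $m_i\mapsto(m'_i)^{x_i}$ and $l_i\mapsto(l'_i)^{y_i}$. Since $\phi_v$ preserves centres, $\phi_v(h)=(h')^c$ with $c\in\hZ^\times$. Hence
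\[
x_is_i=c\,s'_i,\qquad y_it_i=c\,t'_i .
\]
Nonnegative integers that generate the same ideal of $\hZ$ are equal. So $(s_i,t_i)=(s'_i,t'_i)$, and the two links have the same type. Moreover, $x_i=c$ if $s_i\ne0$, and $y_i=c$ if $t_i\ne0$.

In type (A), we have $q_1q_2=s_it_i=q'_1q'_2$. If some $t_i>1$, then
\[
\{q_1,q_2\}=\{s_i,t_i\}=\{q'_1,q'_2\}.
\]
Otherwise, $\Gamma_v/\langle h\rangle$ is the free product of $\Z/q_1$, $\Z/q_2$ and a free group of rank $r-1$. Its Euler characteristic is $1/q_1+1/q_2-r$. This number is determined by the ranks of free subgroups of finite index, hence by the completion. So again $\{q_1,q_2\}=\{q'_1,q'_2\}$. There is thus a homeomorphism taking all $m_i,l_i$ to $m'_i,l'_i$. Since $x_i=y_i=c$ for all $i$, either it or its composite with complex conjugation proves the claim.

In type (B), $x_1=y_i=c$ for $i>1$. The relation $l_1=\sum_{i>1}m_i$ in $H_1(X_v)$ gives $x_i=y_1$ for $i>1$. All four values of $(\sgn c,\sgn y_1)$ are realized by reflections of the circle factor and of the planar surface. This proves the claim.

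\smallskip\noindent
\emph{Step 4: gluing.}
The two homeomorphisms defined on a JSJ torus induce the same map on homology, so they are isotopic. The homeomorphisms of Step~3 therefore glue to a homeomorphism $X\to X'$. It preserves the meridian slopes of the links, and extends to $(S^3,L)\to(S^3,L')$. In the marked case it takes $m_i$ to $m'_i$ and $l_i$ to $l'_i$, by Proposition~\ref{profinite}, and so preserves all orientations.
\end{proof}

\section{Other coefficients and further questions}\label{sec:further}

Theorem~\ref{main} fails if $\Z$ is replaced by $\C$.

\begin{prop}\label{sharp}
The categories $\cP_K(\C)$, for all nontrivial torus knots $K$, are equivalent to one another.
\end{prop}

\begin{proof}
In an object of $\cP_K(\C)$, the operators $m$ and $\mu$ are semisimple. The map $a$ identifies $(\mu-1)W$ with $(m-1)V$, and $a^*$ is then determined there. So the object amounts to $V$, the $\lambda$-module $W^\mu$, and equivariant maps $W^\mu\rightleftarrows V^m$ whose two composites vanish.

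Decompose $V$ into irreducible representations $\rho$, and $W^\mu$ into eigenspaces for roots of unity $\zeta$. We see that the category depends only on the array
\[
d(\rho,\zeta)=\dim\{v\in\rho: mv=v,\ lv=\zeta v\},
\]
up to relabelling of the countably many $\rho$ with finite image.

For $K=T(q_1,q_2)$, the central element $h=m^{\pm q_1q_2}l$ acts on $\rho$ by a scalar $\zeta_\rho$. Hence $d(\rho,\zeta)$ equals $\dim\rho^m$ for $\zeta=\zeta_\rho$ and vanishes otherwise. It suffices to show that each pair $(\zeta,d)$, with $d\ge0$, equals $(\zeta_\rho,\dim\rho^m)$ for infinitely many $\rho$.

Let $N$ be the preimage in $\pi$ of a sufficiently deep normal subgroup of finite index in $\pi/\langle h\rangle=\Z/q_1*\Z/q_2$. Then $N\cong\pi_1S\times\langle h\rangle$, where $S$ is an orientable surface of genus at least two with $c\ge d+2$ boundary circles. The $c$ orbits of $\langle m\rangle$ on $\pi/N$ give elements $y_1,\dots,y_c\in N$, conjugate to a power of $m$ and lying over these circles. The classes of $h,y_1,\dots,y_{c-1}$ belong to a basis of $H_1(N)$, and $\sum y_j$ is a multiple of $h$. So $N$ has a character $\chi_0$ of finite order with $\chi_0(h)=\zeta$ that is trivial on exactly $d$ of the $y_j$.

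The group $\pi/N$ acts faithfully on the first homology of the closed surface obtained by capping off $S$. For a large prime $p$, that homology group therefore has a character $\chi_1$ of order $p$ with trivial stabilizer. As $\chi_1$ is a power of $\chi_0\chi_1$, the latter also has trivial stabilizer. The induced representation $\rho=\operatorname{Ind}_N^\pi(\chi_0\chi_1)$ is then irreducible, with $\zeta_\rho=\zeta$ and $\dim\rho^m=d$. Its dimension $[\pi:N]$ can be made arbitrarily large.
\end{proof}

Two questions remain open.

\medskip\noindent
{\bf 1.} {\it Finite fields.}
The category $\cP_L(\F_p)$ consists of all perverse sheaves over $\F_p$ singular along $L$. Does it determine $L$ in the sense of Theorem~\ref{main}(a)? The proof of Proposition~\ref{morita} uses every prime, as well as the archimedean size of a trace, and does not apply.

\medskip\noindent
{\bf 2.} {\it Arbitrary monodromy.}
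Does the abstract category of all $\tA_L$-modules that are finitely generated over $\Z$, or over $\C$, determine $L$ in the same sense? Over $\Z$, Theorem~\ref{main} covers every equivalence that identifies the subcategories of finite monodromy. We have no categorical description of that subcategory inside the larger one.

\end{document}
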